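\documentclass[pra,aps,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\dist}{dist}
\newcommand{\pv}{\mathrm{p.v.}\!}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Lifetime and rebirth of the dynamical Friedel oscillations of a Fermi sea}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a defect is suddenly created in a Fermi sea on a ring of $N$ sites, the density at distance $l$ from it appears to switch between two plateaus. Zhang and Liu predicted the plateau height by Abel-summing a divergent series. They left open why this works and why the plateaus exist. We derive the plateaus from the lattice model with error bounds, and we find their lifetime. The predicted height is correct in every period, however late, with a mean error $O(\ln N/N)$ away from the defect. For the time-smoothed density we obtain the complete leading term. At half filling it is the two-plateau curve with a burst at each switching. At other fillings there is also an explicit background, as large as the plateau itself, which the linearized model misses. The switching lasts until $t\sim l^3$ at half filling and until $t\sim l^2$ otherwise, and both exponents are sharp. For $l\gg N^{2/3}$, plateaus that have melted reappear at times of order $N^2$.
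\end{abstract}

\maketitle

\section{Introduction}

Most exact results on quantum quenches describe infinite systems, in which a local disturbance leaves and never returns \cite{review}. On a ring it returns again and again. With a linear spectrum the motion would be periodic \cite{sd}, but the curvature of a real band accumulates with each round trip. To describe the late dynamics one must control this accumulation, which is not trivial even without interaction.

A clean example was found by Zhang and Liu \cite{zl}, following work on a single Bloch state \cite{zy}. They changed the potential on one site of a ring filled with free fermions, and observed numerically that the local density alternates between two plateaus. Taking the alternation as given, they replaced the sea by an infinitely deep one with a linear spectrum and evaluated a divergent series by Abel's method. The resulting height matched their data. They stated that both the existence of the plateaus and the success of the regularization remained unexplained.

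More is known in infinite volume. Bertini \cite{bertini} solved a continuum quench with a scale-invariant junction. His density contains a Friedel term that switches at the light cone, and a smooth term of the same order with a pole there. These are the closest precursors of our Theorem~\ref{t2}. Stationary states and ray limits in the presence of an impurity were obtained in Refs.~\cite{lsp,gls}, again with the size sent to infinity first. That curvature reshapes density pulses in a Fermi gas is well established \cite{baw}. Its effect on the first revival of a critical Ising ring was recently analyzed in Ref.~\cite{gq}. Rephasing at Talbot times is familiar for single wave packets \cite{robinett}. None of these works derives the plateaus on the ring or follows them over a growing number of periods.

That is done here, for a defect of any fixed strength and with the true dispersion. Section~\ref{s2} states the results. In Sec.~\ref{s3} we prove the formula for the height and the switching law, and explain the Abel summation. Section~\ref{s4} treats the melting and the rebirth of the plateaus. A technical reduction is deferred to the Appendix.

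\section{The scenario and the plateau laws}\label{s2}

The ring has sites $-L\le l\le L$, with $N=2L+1$ and $\eta=2\pi/N$. The Hamiltonians before and after the quench are
\begin{equation}
H_0=-\sum_l\big(|l\rangle\langle l+1|+|l+1\rangle\langle l|\big),\qquad H=H_0+U|0\rangle\langle0| .
\end{equation}
We write $\varepsilon(p)=-2\cos p$ and $v(p)=2\sin p$. Let $P$ project on the Bloch states with wave vectors $\eta k$, $|k|\le k_f$, and put $q_F=\eta(k_f+\frac12)$. The change of the density is
\begin{equation}
\delta n(l,t)=\langle l|e^{-iHt}Pe^{iHt}-P|l\rangle .
\end{equation}
It is even in $l$, so we take $l\ge0$. The defect produces the phase
\begin{equation}
\theta(p)=2\arctan\frac{U}{2\sin p},
\end{equation}
which is smooth on $[0,\pi]$. A subscript $F$ denotes the value at $q_F$.

Up to an $O(1/N)$ shift in the argument of $\theta$ and in the limit of integration, the heights proposed in Ref.~\cite{zl} are
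\begin{align}
\delta n_A(l)&=-\frac{\sin(\theta_F/2)\cos(2q_Fl-\theta_F/2)}{N\sin\eta l},\\
\delta n_{dyn}(l)&=P_d\,\phi_d(l)^2+\frac1{2\pi}\int_0^{q_F}[\cos(2ql-\theta(q))-\cos2ql]\,dq .\label{dyn}
\end{align}
The first is the Abel formula. The second is the infinite-lattice value, in which $\phi_d$ is the exponentially localized defect mode and $P_d$ is its initial occupation. Both are of order $1/l$, and they agree to leading order for $1\ll l\ll N$.

Fix $U\ne0$, $0<q_0<\pi/4$ and $\kappa>0$. We assume $q_0\le q_F\le\pi-q_0$ and $N$ large. ``Half filling'' means $|q_F-\pi/2|\le\pi/N$, and ``away from half filling'' means $|q_F-\pi/2|\ge q_0$. Positive constants $C,c$ may depend on $U,q_0,\kappa$ and the test function $f$ below, but not on $N,k_f,l$ or $t$.

\begin{theorem}[Height]\label{t1}
For every site $0\le l\le L$ and every time $t_0$,
\begin{equation}
\frac1N\int_{t_0}^{t_0+N}|\delta n(l,t)-\delta n_{dyn}(l)|\,dt\le C\Big(\frac{\ln N}{N}+\frac{|\phi_d(l)|}{\sqrt N}\Big).
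\end{equation}
\end{theorem}

The period of the switching is $N/v_F$. Thus, for $1\le l\ll N/\ln N$, the density is within $o(1/l)$ of the predicted plateau during all but a vanishing fraction of every period.

The returns to the first plateau last a time of order $l$, so we resolve the motion on that scale. For $f\in C_c^\infty(\mathbb R)$ put
\begin{equation}
\langle F\rangle(l,t)=\int f(s)F(l,t+ls)\,ds,\qquad \hat f(y)=\int f(s)e^{-iys}ds .
\end{equation}
We write $F\simeq G$ if $\langle F-G\rangle=O(N^{-c}/l)$ for every such $f$, uniformly in the stated range. \emph{In Theorems~\ref{t2}--\ref{t4} we assume $N^\kappa\le l\le N/3$.}

Let $\mathcal Y=(l+N\mathbb Z)\cup(-l+N\mathbb Z)$, and define
\begin{align}
\Pi(l,X)&=\delta n_A(l)\,\mathbf 1\{\dist(X,N\mathbb Z)>l\}+\frac{\sin\theta_F}{4\pi}\sum_{y\in\mathcal Y}\delta(X-y),\\
\rho(l,t)&=\frac12\sum_{y\in\mathcal Y}\pv\int_0^\pi\nu(p)\,\delta(y-v(p)t)\,dp,\\
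\nu(p)&=\frac{\sin^2(\theta(p)/2)}{\pi^2}\left[\frac{\sin q_F}{\cos q_F-\cos p}+\cot p\,\ln\left|\frac{\sin\frac{p+q_F}2}{\sin\frac{p-q_F}2}\right|\right].\label{nu}
\end{align}
The function $\Pi$ is the two-plateau curve with a burst at each switching. The background $\rho$ describes particles and holes flying freely from the defect with distribution $\nu$. We put $\nu_0=\pv\int_0^\pi\nu\,dp$.

\begin{theorem}[Switching]\label{t2}
(a) At any filling, $\delta n\simeq\Pi(l,v_Ft)+\rho(l,t)$ for $0\le t\le l^2N^{-\kappa}$.

(b) At half filling, $\delta n\simeq\Pi(l,v_Ft)$ for $0\le t\le l^3N^{-\kappa}$.
\end{theorem}

The main example of Ref.~\cite{zl}, $(N,k_f)=(401,100)$, is at half filling. Since the bursts have weights of order one, the bound $\ln N/N$ in Theorem~\ref{t1} is optimal up to the logarithm.

For later times we need the precise level spacing. Let $p(u)$ be the inverse of $u(p)=[Np-\theta(p)]/2\pi$. Put $E(u)=\varepsilon(p(u))$, $u_F=u(q_F)$, and
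\begin{equation}
\Delta=E'(u_F)=\frac{2\pi v_F}{N-\theta'(q_F)},\qquad \Delta_2=E''(u_F)=\eta^2[2\cos q_F+O(1/N)].
\end{equation}
For an integer $j$ and $\sigma\in\{0,\pm1\}$ we use the abbreviations
\begin{equation}
\omega=\eta j,\qquad b_0=\cos\omega l,\qquad b_{\pm1}=\tfrac12,\qquad \xi_\sigma=2\sigma l\eta-jt\Delta_2 .
\end{equation}

\begin{theorem}[Melting]\label{t3}
(a) The switching is absent, $\delta n\simeq\delta n_A(l)$, for $l^3N^\kappa\le t\le lN^{2-\kappa}$ at any filling. Away from half filling it is also absent for $l^2N^\kappa\le t\le lN^{1-\kappa}$.

(b) Away from half filling, and for $lN^\kappa\le t\le N^{-\kappa}\min(l^3,lN)$,
\begin{align}
\langle\delta n\rangle=D(l)\hat f(0)+\frac{\sin(\theta_F/2)}{\pi N}\sum_{j\ne0}\hat f(l\omega v_F)e^{-ij\Delta t}
\sum_\sigma b_\sigma e^{i\sigma(2q_Fl-\theta_F)+\frac i2\theta_F\sgn\xi_\sigma}\frac{\sin(j\xi_\sigma/2)}{j\sin(\xi_\sigma/2)}+O\Big(\frac{N^{-c}}l\Big),\label{cross}
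\end{align}
where $D(l)=(1-2l/N)\,\delta n_A(l)+(\nu_0+\sin\theta_F/2\pi)/N$.
\end{theorem}

For $l\ll N$ the last fraction in (\ref{cross}) becomes $\sin z/z$, with $z=\sigma\omega l-\lambda(\omega l)^2/2$. The melting is therefore governed by the single parameter $\lambda=2t\cos q_F/l^2$.

Before the melting, for $lN^\kappa\le t\le l^2N^{-\kappa}$, the series can be summed with $2\sum_{j>0}\sin jx=\cot(x/2)$. Comparison with Theorem~\ref{t2}(a) gives
\begin{equation}
\rho(l,t)\simeq\frac{\nu_0}N-\sgn(\cos q_F)\,\frac{\sin^2(\theta_F/2)}{2\pi N}\sum_\pm\pv\,\cot\frac{\pi(v_Ft\pm l)}N .\label{tail}
\end{equation}
This depends only on the sign of the curvature, not on its size. It is of order $1/l$ where the first plateau is expected. Away from half filling, the two-plateau law thus fails at leading order.

\begin{theorem}[Rebirth]\label{t4}
Let $lN^\kappa\le t\le l^3N^{-\kappa}$, and suppose that $|t\Delta_2-2\pi n|\le N^{-\kappa}\eta^2\sqrt{tl}$ for an integer $n$. Then, at any filling,
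\begin{equation}
\delta n\simeq\Pi\big(l,(\Delta t+n\theta_F)/\eta\big)+\nu_0/N .
\end{equation}
\end{theorem}

Away from half filling, the values $n\ne0$ select windows of many periods around the times $|n|N^2/(4\pi|\cos q_F|)$. For $N^{2/3+\kappa}\le l\le N^{1-3\kappa}$, the plateaus therefore appear, melt and come back. When they come back, the tails in (\ref{tail}) are gone.

\section{Derivation of the analytic formulas}\label{s3}

\subsection{The levels after the quench}

Odd states do not feel the defect. The extended even eigenstates of $H$ are
\begin{equation}
\phi_m(l)=B_m\cos(p_m|l|-\theta(p_m)/2),\qquad p_m=p(m),\qquad E_m=E(m),
\end{equation}
for the $L$ integers $m$ with $0<p(m)<\pi$ \cite{zl}. Summing a geometric series gives $B_m^2=2/[N-\theta'(p_m)]$. The remaining even level is the defect mode, which differs from $\phi_d$ by exponentially small terms.

We have $p'(u)=\eta+O(N^{-2})$ and $p^{(k)}(u)=O(N^{-k-1})$ for $k\ge2$. Moreover,
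\begin{equation}
|\phi_m(l)|\le\frac C{\sqrt N},\qquad|\phi_m(0)|\le\frac{C\sin p_m}{\sqrt N},\qquad|E_m-E_{m'}|\ge c\,\frac{|m-m'|}N(\sin p_m+\sin p_{m'}).\label{basic}
\end{equation}
Finally, $u_F=k_f+\frac12-a$ with $a=\theta_F/2\pi$, and $|a|$ is bounded away from $0$ and $\frac12$. In particular, $\mu=\varepsilon(q_F)$ satisfies $|E_m-\mu|\ge c(1+|m-u_F|)/N$.

\subsection{The second plateau at arbitrarily late times}

We prove Theorem~\ref{t1}. Let $Q$ project on the levels of $H$ below $\mu$. For $z=\mu+iy$, put $R_0=(H_0-z)^{-1}$, $R=(H-z)^{-1}$ and $r(l)=\langle l|R_0|0\rangle$. The spectral theorem and the resolvent identity give
\begin{equation}
P-Q=-\frac1{2\pi}\int(R_0-R)\,dy,\qquad R_0-R=\frac{UR_0|0\rangle\langle0|R_0}{1+Ur(0)}=U[1+Ur(0)]\,R|0\rangle\langle0|R .
\end{equation}
With $W_t=\langle l|e^{-iHt}R|0\rangle$, it follows that
\begin{equation}
\delta n(l,t)=\frac1{2\pi}\int\frac{Ur(l)^2}{1+Ur(0)}\,dy-\frac U{2\pi}\int[1+Ur(0)]\,W_tW_{-t}\,dy .\label{split}
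\end{equation}

For $y>0$ write $z=\varepsilon(p)$ and $\zeta=e^{ipN}$, where $\mathrm{Im}\,p\ge c\min(y,1)$. The case $y<0$ is the complex conjugate. Then
\begin{equation}
r(l)=\frac{i(e^{ipl}+e^{ip(N-l)})}{2\sin p\,(1-\zeta)},\qquad 1+Ur(0)=\Big(1+i\tan\frac\theta2\Big)\frac{1-\zeta e^{-i\theta}}{1-\zeta}.
\end{equation}
The factor $1+i\tan(\theta/2)$ vanishes only at the defect energy, and it is bounded below on our line. So are $1-\zeta$ and $1-\zeta e^{-i\theta}$. For $y\le c/N$ this holds because $\zeta=-1$ at $y=0$ and $|\theta_F|<\pi$. For larger $y$ it holds because $|\zeta|$ and $|\zeta e^{-i\theta}|$ are at most $e^{-cN\min(y,1)}$.

Hence $r(0)$ is bounded, and the first integrand in (\ref{split}) differs from its infinite-lattice version by $O(e^{-cN\min(|y|,1)}/(1+y^2))$. Up to $O(1/N)$, the first term is therefore the static Friedel oscillation of the infinite lattice. This equals the integral in (\ref{dyn}) plus $\mathbf 1_{U<0}\,\phi_d(l)^2$.

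In the second term write $W_t=W_t^d+W_t^e$, separating the defect mode from the extended states. The product $W^d_tW^d_{-t}$ contributes $(P_d-\mathbf 1_{U<0})\phi_d(l)^2+O(1/N)$, which completes $\delta n_{dyn}$.

For the rest we use the mean value theorem of Montgomery and Vaughan \cite{mv}. If $\Gamma_m$ is the distance from $E_m$ to the nearest other frequency, then over any interval of length $T$,
\begin{equation}
\int\Big|\sum_m\alpha_me^{-iE_mt}\Big|^2dt\le\sum_m|\alpha_m|^2(T+3\pi/\Gamma_m).
\end{equation}
Take $\alpha_m=\phi_m(l)\phi_m(0)/(E_m-z)$. By (\ref{basic}), the small gaps at the band edges are compensated by $\phi_m(0)^2$, and
\begin{equation}
\frac1N\int_{t_0}^{t_0+N}|W^e_{\pm t}|^2dt\le\frac C{N^2}\sum_m\frac1{|E_m-z|^2}\le\frac C{(1+N|y|)(1+|y|)}.
\end{equation}
Also $|W^d_t|\le C|\phi_d(l)|/(1+|y|)$, up to exponentially small terms. Apply the Cauchy--Schwarz inequality in $t$ and integrate over $y$. The product $W^eW^e$ gives $O(\ln N/N)$, and the mixed products give $O(|\phi_d(l)|/\sqrt N)$. This proves Theorem~\ref{t1}.

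\subsection{Harmonics of the density}

To resolve the switching we group pairs of levels by $j=m-m'$, as in Weyl's method for exponential sums.

Let $\gamma=N^{-b}$. We write $A\lesssim B$ for $|A|\le C\gamma^{-K}B$, with $K$ an absolute constant; this absorbs factors $\ln N$. The exponent $b>0$ is chosen so small, depending on $\kappa$, that each of the finitely many estimates $A\lesssim N^{-\kappa/20}$ below implies $A=O(\gamma^3)$. We call a quantity \emph{small} if it is $O(\gamma^3)$, and \emph{negligible} if it is $O(N^{-k})$ for every $k$.

We call $j$ \emph{retained} if $\gamma\le l|\omega|\le\gamma^{-2}$. There are $O(\gamma^{-2}N/l)$ retained values. Each satisfies $1/l\lesssim|\omega|\lesssim1/l$.

The function $\nu$ is $O(\sin^2p)$ at the band edges. At $q_F$ it has a logarithmic singularity and a pole with residue $\sin^2(\theta_F/2)/\pi^2$. We define $\nu_\gamma$ from $\nu$ by two smooth cutoffs:
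\begin{itemize}
\item The term containing $\ln|p-q_F|$ is switched off for $|p-q_F|\le\gamma^4$ and unchanged for $|p-q_F|\ge2\gamma^4$.
\item The result is multiplied by a function $\chi$ of $\sin p$, equal to $0$ for $\sin p\le\gamma$ and to $1$ for $\sin p\ge2\gamma$.
\end{itemize}
With $p=p(u_F+x)$, put
\begin{align}
g_\sigma(x)&=\eta x\,\nu_\gamma(p)\,\hat f(l\omega v(p))\,e^{-i\sigma\theta(p)},\\
\Phi_\sigma(w)&=2\sigma l\,p(w)-t\,[E(w+j/2)-E(w-j/2)].
\end{align}
For retained $j$ the amplitude is smooth, with $|g_\sigma^{(k)}|\le C_k\gamma^{-K}(\gamma^{-K}/N)^k$, and
\begin{equation}
g_\sigma(0)=\pi^{-2}\sin^2(\theta_F/2)\,\hat f(l\omega v_F)\,e^{-i\sigma\theta_F}+O(1/N).\label{g0}
\end{equation}

\begin{lemma}\label{l1}
There is a number $D_N(l)$, independent of $t$ and $f$, such that for all $t$
\begin{align}
\langle\delta n\rangle&=D_N(l)\hat f(0)+\frac1N\sum_{j\ \mathrm{retained}}C_j+O\Big(\frac{\gamma\ln N}l\Big),\label{harm}\\
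C_j&=\sum_\sigma\frac{b_\sigma}{|j|}\sum_s\sum_{x\in\mathbb Z+a}\frac{g_\sigma(x)}x\,e^{i\Phi_\sigma(u_F+x+s)} .\label{Cj}
\end{align}
Here $s$ runs in unit steps from $-(|j|-1)/2$ to $(|j|-1)/2$.
\end{lemma}

The proof is in the Appendix. The time-dependent phase has not been approximated. Note that $C_j=O(\ln N)$, and that small errors in the $C_j$ add up to $O(\gamma/l)$.

For comparison, Poisson summation gives
\begin{align}
\langle\Pi(l,v_Ft)\rangle&=\delta n_A\hat f(0)+\sum_j\Big[\frac{\sin\theta_F}{2\pi N}\cos\omega l-\delta n_A\frac{\sin\omega l}{\pi j}\Big]\hat f(l\omega v_F)e^{-i\omega v_Ft},\label{Pih}\\
\langle\rho\rangle&=\frac1N\sum_j\cos\omega l\;\pv\int_0^\pi\nu\,\hat f(l\omega v)\,e^{-i\omega vt}\,dp .\label{rhoh}
\end{align}
The terms with $j=0$ add up to $D(l)\hat f(0)$. We estimate principal values by the elementary bound
\begin{equation}
\Big|\pv\int_{-\pi}^{\pi}\frac{B(k)}k\,dk\Big|\le C\ln N\sup|B|+CN^{-10}\sup|B'| .\label{pvb}
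\end{equation}

In (\ref{rhoh}), the band edges contribute $O(\gamma^2/l)$, because $\nu=O(\sin^2p)$ and $\sum_j|\hat f(l\omega v)|\le CN/(lv)$. Once they are removed, the harmonics with $l|\omega|>\gamma^{-2}$ are negligible. Those with $0<l|\omega|<\gamma$ contribute $O(\gamma\ln N/l)$ in total. The same two statements hold for (\ref{Pih}) and (\ref{cross}). For retained $j$, cutting off the logarithm causes a small error. Apart from the constant term, it therefore suffices to compare retained harmonics, with $\nu$ replaced by $\nu_\gamma$.

\subsection{Why the Abel summation works}

The Fourier series
\begin{equation}
\mathcal K(k)=\sum_{x\in\mathbb Z+a}\frac{e^{ikx}}x=\pi e^{in\theta_F}\Big(\cot\frac{\theta_F}2+i\Big),\qquad2\pi n<k<2\pi(n+1),
\end{equation}
has uniformly bounded symmetric partial sums. For $G\in C_c^\infty$ we thus have $\sum_xG(x)/x=\int\hat G\mathcal K\,dk/2\pi$. On $(-2\pi,2\pi)$, $\mathcal K=\pi\cot(\theta_F/2)+i\pi\sgn k$. If $\hat G$ is negligible in $L^1$ outside this interval, then up to negligible terms
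\begin{equation}
\sum_{x\in\mathbb Z+a}\frac{G(x)}x=\pi\cot\frac{\theta_F}2\,G(0)+\pv\int\frac{G(x)}x\,dx .\label{pole}
\end{equation}
If $\hat G$ is negligible outside $\pm(0,2\pi)$, the last term equals $\pm i\pi G(0)$.

Now let $t\le l^2N^{-\kappa}$ and $p=p(u_F+x)$. Then
\begin{equation}
\Phi_\sigma(u_F+x+s)=2\sigma l(p+\eta s)-t\omega v(p)+O(t\omega^2+l|\omega|/N),
\end{equation}
and the error is $\lesssim N^{-\kappa}$. We drop it and take $G(x)=g_\sigma(x)e^{2i\sigma lp-it\omega v(p)}$.

Each derivative of $e^{-2i\sigma l\eta x}G(x)$ costs a factor $\lesssim(1+t|\omega|)/N\lesssim l\eta N^{-\kappa}$. By repeated integration by parts, $\hat G$ is negligible outside $|k-2\sigma l\eta|\le l\eta/2$.

For $\sigma=\pm1$ this interval lies in $\sigma(0,2\pi)$, since $l\le N/3$. The sum over $x$ is then $\pi G(0)e^{i\sigma\theta_F/2}/\sin(\theta_F/2)$. Using (\ref{g0}) and
\begin{equation}
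\frac1{|j|}\sum_se^{is\xi}=\frac{\sin(j\xi/2)}{j\sin(\xi/2)},\label{dir}
\end{equation}
we find that the two terms $\sigma=\pm1$ contribute
\begin{equation}
-N\,\delta n_A(l)\,\frac{\sin\omega l}{\pi j}\,\hat f(l\omega v_F)\,e^{-i\omega v_Ft}\label{abelh}
\end{equation}
to $C_j$, up to a small error. This is the harmonic of the square wave in (\ref{Pih}), with the Abel height.

For $\sigma=0$, the first term of (\ref{pole}) gives the bursts in (\ref{Pih}). The second gives (\ref{rhoh}), since $\eta\,dx=[1+O(1/N)]\,dp$. Hence
\begin{equation}
\langle\delta n-\Pi-\rho\rangle=[D_N(l)-D(l)]\hat f(0)+O(N^{-c}/l).
\end{equation}

To fix the constant, take $t=0$ and $f$ supported in $[-\frac18,\frac18]$ with $\hat f(0)=1$. Both $\Pi$ and $\rho$ vanish for $|t|<l/2$. Duhamel's formula gives
\begin{equation}
|\delta n(l,t)|\le2|Ut|\sum_{k\ge l}\frac{(2|t|)^k}{k!},
\end{equation}
which is negligible for $|t|\le l/8$. Therefore
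\begin{equation}
D_N(l)=D(l)+O(N^{-c}/l),\label{const}
\end{equation}
and Theorem~\ref{t2}(a) is proved.

The calculation explains the regularization. In the $2q_F$ component, the summand carries the factor $e^{\pm2il\eta x}$, which oscillates faster than the smooth amplitude varies. The sum therefore sees only the pole at the Fermi level. The fictitious sea of Ref.~\cite{zl} has the right phase shift at that level, and the Abel factor just removes the deep levels smoothly. The component $\sigma=0$ has no such oscillating factor. It feels the whole $1/x$ tail, and this produces $\rho$.

At half filling, $\rho$ cancels. For $q_F=\pi/2$ exactly, $\nu_\gamma$ is odd and $v$ is even under $p\to\pi-p$, so the integrals in (\ref{rhoh}) vanish. Now move $q_F$ by $O(1/N)$ at fixed $k=p-q_F$. The numerator of the integrand changes by $\lesssim(1+t|\omega|)/N\lesssim N^{-\kappa}$. By (\ref{pvb}) the integrals remain small. Thus at half filling $\nu_0=O(N^{-c})$, and $\rho\simeq0$ for $t\le l^2N^{-\kappa}$.

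\section{The long-time case}\label{s4}

\subsection{A Fresnel sum}

Put $\beta=t/(lN^2)$, and assume $N^{\kappa-2}\le\beta\le N^{-\kappa}$. This holds throughout Theorems~\ref{t3} and \ref{t4}. Since $\varepsilon'''=-v$,
\begin{equation}
\Phi_\sigma''(w)=t\omega\eta^2[v(p(w))+O(|\omega|)]+O(N^{-2}).
\end{equation}
On the interval that contributes to (\ref{Cj}), $\Phi_\sigma''$ therefore has constant sign, with $\beta\lesssim|\Phi_\sigma''|\lesssim\beta$. Likewise $\Phi_\sigma'''\lesssim\beta/N$.

Under these conditions, van der Corput's second derivative tests \cite{gk} state that, for any subinterval of length $Y$,
\begin{equation}
\sum e^{i\Phi_\sigma}\lesssim Y\beta^{1/2}+\beta^{-1/2},\qquad\int e^{i\Phi_\sigma}\lesssim\beta^{-1/2}.\label{vdc}
\end{equation}

\begin{lemma}\label{l2}
Let $\Phi(x)=\Phi_\sigma(u_F+s+x)$, and write $\Phi'(0)=2\pi n'+\xi$ with $n'\in\mathbb Z$ and $|\xi|\le\pi$. Up to a small error,
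\begin{equation}
\sum_{x\in\mathbb Z+a}\frac{g_\sigma(x)}xe^{i\Phi(x)}=g_\sigma(0)e^{i\Phi(0)}\mathcal F,\qquad
\mathcal F=\pi e^{in'\theta_F}\Big[\cot\frac{\theta_F}2+i\erf\frac{\xi}{\sqrt{-2i\Phi''(0)}}\Big].
\end{equation}
\end{lemma}

\emph{Proof.} Split the sum with a smooth cutoff $\chi_0(x/M)$, where $\chi_0=1$ on $[-1,1]$, $\chi_0=0$ outside $[-2,2]$, and $M=\beta^{-1/2}N^{\kappa/20}$.

On an outer block $Y\le|x|\le2Y$, the amplitude has supremum and variation $\lesssim1/Y$. By partial summation and (\ref{vdc}), the outer part is $\lesssim\beta^{1/2}+1/(M\beta^{1/2})\lesssim N^{-\kappa/20}$.

In the inner part, replace $g_\sigma$ by $g_\sigma(0)$ and $\Phi$ by its quadratic Taylor polynomial. The error is $\lesssim M/N+\beta M^3/N\lesssim N^{-7\kappa/20}$. On $\mathbb Z+a$ we have $e^{2\pi in'x}=e^{in'\theta_F}$.

Each derivative of $\chi_0(x/M)e^{i\Phi''(0)x^2/2}$ costs a factor $\lesssim\beta M\le N^{-9\kappa/20}$. Hence (\ref{pole}) applies to this function multiplied by $e^{i\xi x}$. By (\ref{vdc}), removing the cutoff from the resulting integral costs $\lesssim1/(M\beta^{1/2})$. Finally, for real $B\neq0$,
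\begin{equation}
\pv\int e^{i\xi x+iBx^2/2}\,\frac{dx}x=i\pi\erf\frac\xi{\sqrt{-2iB}} .
\end{equation}
Indeed, both sides vanish at $\xi=0$ and have the same derivative in $\xi$. \hfill$\square$

We need only the two limits of the error function:
\begin{equation}
\mathcal F-\pi e^{in'\theta_F}\cot\frac{\theta_F}2\lesssim\frac{|\xi|}{\sqrt\beta},\qquad\mathcal F-\mathcal K(\Phi'(0))\lesssim\frac{\sqrt\beta}{|\xi|}.\label{lims}
\end{equation}
If in addition $t\le l^3N^{-\kappa}$, Taylor expansion gives
\begin{align}
\Phi_\sigma(u_F+s)&=2\sigma lq_F-j\Delta t+s\xi_\sigma+O(t|\omega|^3+l|\omega|/N),\label{ta}\\
\Phi_\sigma'(u_F+s)&=\xi_\sigma+O(t\eta\omega^2+1/N).\label{tb}
\end{align}
The first error is $\lesssim N^{-\kappa}$, and the second is $\lesssim N^{-\kappa/2}\sqrt\beta$. In this range we also have $\sqrt\beta\lesssim N^{-\kappa/2}l\eta$ and $j^2\beta\lesssim N^{-\kappa}$.

\subsection{Rebirth, and the case of half filling}

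In the setting of Theorem~\ref{t4}, write $t\Delta_2=2\pi n+\alpha$. Then
\begin{equation}
\xi_\sigma=2\sigma l\eta-2\pi nj-j\alpha,\qquad j\alpha\lesssim N^{-\kappa}\sqrt\beta .
\end{equation}
The product $js$ is always an integer, and $sj\alpha$ is small. Hence $e^{is\xi_\sigma}=e^{2i\sigma l\eta s}$ up to a small error.

For $\sigma=0$, the first estimate in (\ref{lims}) gives $\mathcal F=\pi e^{-inj\theta_F}\cot(\theta_F/2)$. For $\sigma=\pm1$, the second gives $\mathcal F=\pi e^{-inj\theta_F}[\cot(\theta_F/2)+i\sigma]$. Both hold up to small errors.

These are the values that led to the bursts and to (\ref{abelh}), with $e^{-i\omega v_Ft}$ replaced by $e^{-ij(\Delta t+n\theta_F)}$. No principal-value term is left. Together with (\ref{const}), this proves Theorem~\ref{t4}.

At half filling, $\Delta_2=O(\eta^2/N)$. Also $\theta'=-\sin\theta\cot p$, so $\Delta=\eta v_F[1+O(N^{-2})]$. For $lN^{\kappa/3}\le t\le l^3N^{-\kappa}$, Theorem~\ref{t4} therefore applies with $n=0$ and $\kappa/3$ in place of $\kappa$. The phase difference $j(\Delta-\eta v_F)t\lesssim\beta$ is small, and $\nu_0=O(N^{-c})$. Earlier times are covered by Theorem~\ref{t2}(a) and the cancellation of $\rho$. This proves Theorem~\ref{t2}(b).

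\subsection{Melting}

We first prove Theorem~\ref{t3}(b). Away from half filling, $t\eta/l\lesssim|jt\Delta_2|\lesssim t\eta/l\lesssim N^{-\kappa}$, so $|\xi_\sigma|\le5\pi/3$.

Suppose that $|\xi_\sigma|\ge N^{\kappa/4}\sqrt\beta$. Then (\ref{lims}) and (\ref{tb}) allow us to replace $\mathcal F$ by
\begin{equation}
\mathcal K(\xi_\sigma)=\frac{\pi e^{\frac i2\theta_F\sgn\xi_\sigma}}{\sin(\theta_F/2)}.
\end{equation}
Equations (\ref{g0}), (\ref{ta}) and (\ref{dir}) now give the corresponding term of (\ref{cross}).

For $\sigma=0$ the supposition always holds, because $t\ge lN^\kappa$. For $\sigma=\pm1$ it can fail only if $|jt\Delta_2|\ge l\eta$. This forces $l^2\lesssim t$, and hence $l\lesssim N^{1-\kappa}$. The number of exceptional $j$ is then
\begin{equation}
\lesssim1+\frac{N^{\kappa/4}\sqrt\beta}{t\eta^2}\lesssim N^{-\kappa/4}\,\frac Nl .
\end{equation}
Each contributes $O(\ln N/N)$, so they can be ignored. This proves part (b).

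For part (a), collect the terms of (\ref{Cj}) by $w=u_F+x+s$. For each $\sigma$ we get
\begin{equation}
\sum_wA(w)e^{i\Phi_\sigma(w)},\qquad A(w)=\frac1{|j|}\sum_s\frac{g_\sigma(w-u_F-s)}{w-u_F-s}.
\end{equation}
The difference $A(w+1)-A(w)$ consists of two end terms. On the central block $|w-u_F|\le2|j|$, the supremum and variation of $A$ are therefore $\lesssim1/|j|$. On a dyadic block at distance $Y\ge2|j|$ they are $\lesssim1/Y$. By (\ref{vdc}),
\begin{equation}
C_j\lesssim\sqrt\beta+\frac1{|j|\sqrt\beta}\lesssim\sqrt\beta+\sqrt{l^3/t},
\end{equation}
which is small for $l^3N^\kappa\le t\le lN^{2-\kappa}$.

Next let $l^2N^\kappa\le t\le lN^{1-\kappa}$, away from half filling. Where $|p(w)-q_F|\le q_0/2$, the derivative $\Phi_\sigma'$ is monotone and satisfies $t\eta/l\lesssim|\Phi_\sigma'|\le\pi$. The Kusmin--Landau inequality \cite{gk} bounds the sum of $e^{i\Phi_\sigma}$ over any such interval by $C/\min|\Phi_\sigma'|$. These blocks thus contribute $\lesssim l/(|j|t\eta)\lesssim l^2/t$. The other blocks have $Y\ge cN$, and by (\ref{vdc}) they contribute $\lesssim\sqrt\beta+1/(N\sqrt\beta)$. Again $C_j$ is small.

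In both ranges $l\le N^{1-\kappa}$, so (\ref{const}) gives $D_N(l)=\delta n_A(l)+O(N^{-c}/l)$. This completes the proof of Theorem~\ref{t3}.

\section{Conclusions and discussions}

The plateau height of Ref.~\cite{zl} is a property of the lattice model, and it holds in every period. The Abel summation finds it because the $2q_F$ component is determined by one pole at the Fermi level.

The switching is less robust than the height. It has the pure two-plateau form at half filling, whereas at other fillings a particle-hole background is added. It melts when the dispersive width of the front, $t^{1/3}$ at half filling and $t^{1/2}$ otherwise, reaches the distance $l$. The first recurrence occurs at $t\sim N$. Up to factors $N^\kappa$, the first plateau therefore returns only for $l\gg N^{1/3}$ at half filling, and only for $l\gg N^{1/2}$ away from it. For large enough $l$ the melting is reversed at the Talbot times.

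Theorems~\ref{t2}--\ref{t4} concern the density smoothed over times of order $l$, and they do not describe the fast ripples on the plateaus. We have not optimized the exponent $c$, or reduced the half-filled crossover at $t\sim l^3$ to a simple form. It would also be interesting to know whether the rebirth survives a weak interaction.

\appendix*
\section{Derivation of Eq.~(\ref{harm})}

\subsection{Matrix elements}

Put $h_m=\langle\phi_m|P|0\rangle/\phi_m(0)$. The eigenvalue equation in the Bloch basis gives
\begin{equation}
h_m=\frac UN\sum_{|k|\le k_f}\frac1{E_m-\varepsilon(\eta k)}=1-\frac UN\sum_{k_f<|k|\le L}\frac1{E_m-\varepsilon(\eta k)} .\label{h}
\end{equation}
We use the first form above $\mu$ and the second below it. They show that $h_m$ is a Lipschitz function of $E_m$ on either side, at a fixed distance from $\mu$.

Since $[H,P]=U(|0\rangle\langle0|P-P|0\rangle\langle0|)$, we have for $m\ne m'$ and $\Omega=E_m-E_{m'}$
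\begin{equation}
T_{mm'}\equiv\phi_m(l)\phi_{m'}(l)\langle\phi_m|P|\phi_{m'}\rangle=-U\phi_m(l)\phi_{m'}(l)\phi_m(0)\phi_{m'}(0)\,\frac{h_m-h_{m'}}\Omega .\label{T}
\end{equation}
The defect mode is negligible for $l\ge N^\kappa$. Let $D_N(l)$ collect all time-independent terms. Then, up to negligible terms,
\begin{equation}
\langle\delta n\rangle=D_N(l)\hat f(0)+\sum_{m\ne m'}T_{mm'}e^{-i\Omega t}\hat f(l\Omega).\label{dbl}
\end{equation}

\subsection{Increments of $h_m$}

For half-integer $u$, put $d(u)=h_{u+1/2}-h_{u-1/2}$ and $x=u-u_F\in\mathbb Z+a$. Define
\begin{equation}
S(p)=\frac1N\sum_{|k|\le k_f}\cot\frac{p-\eta k}2,\qquad\tilde S(p)=S(p)-\cot\frac{Np}2,\qquad\Lambda(p)=\frac1\pi\ln\left|\frac{\sin\frac{p+q_F}2}{\sin\frac{p-q_F}2}\right| .
\end{equation}
The function $-\tilde S$ is the same sum taken over the empty levels. By partial fractions, (\ref{h}) reads
\begin{equation}
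h_m=\tan\frac{\theta(p_m)}2\,S(p_m)=1+\tan\frac{\theta(p_m)}2\,\tilde S(p_m).
\end{equation}
The sum telescopes, so that exactly
\begin{equation}
S(p+\eta/2)-S(p-\eta/2)=\eta\Lambda'(p),\label{tele}
\end{equation}
and the same holds for $\tilde S$.

Use $S$ for $u\ge k_f+\frac12$ and $\tilde S$ otherwise. The points $p_{u\pm1/2}$ differ from $p(u)\pm\eta/2$ by $O(N^{-2})$. They lie at distance at least $c(1+|x|)/N$ from the poles of the chosen function. Near these points its derivative is therefore $O(N/(1+|x|))$. Comparison with an integral shows that its value there is $\Lambda(p(u))+O(1/(1+|x|))$.

The product rule for differences and (\ref{tele}) now give, for $\sin p(u)\ge\gamma/2$,
\begin{equation}
d(u)-\eta\,\Big[\Lambda\tan\frac\theta2\Big]'(p(u))\lesssim\frac1{N(1+|x|)} .\label{d}
\end{equation}
Differentiating, we find $-(\sin\theta/2\pi)[\Lambda\tan(\theta/2)]'=\nu$, with $\nu$ as in (\ref{nu}).

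In a fixed neighborhood of $q_F$, the estimate (\ref{d}) holds without powers of $\gamma$. Elsewhere we use the Lipschitz bound. Thus $|d(u)|\le C/(1+|x|)$ for all $u$, and $\sum_u|d(u)|\le C\ln N$.

\subsection{Discarded terms}

By (\ref{basic}) and (\ref{T}), for every $j\ne0$,
\begin{equation}
\sum_m|T_{m,m-j}|\le\frac C{N|j|}\sum_m|h_m-h_{m-j}|\le\frac{C\ln N}N .\label{each}
\end{equation}
Pairs with $l|\Omega|\ge\gamma^{-1/2}$ are negligible in (\ref{dbl}), because $\hat f$ decays rapidly.

Among the other pairs, consider those with $\sin p_m\le2\gamma$. Both levels are then near the same band edge, so $|h_m-h_{m'}|\le C|\Omega|$. These pairs contribute at most
\begin{equation}
C\sum_{\sin p_m\le2\gamma}\frac{\sin p_m}N\sum_{m'}\frac{\sin p_{m'}}N\,|\hat f(l\Omega)|\le\frac{C\gamma^2}l .
\end{equation}
The inner sum is $O(1/l)$ because $\sin p_{m'}/N$ is bounded by a constant times the local level spacing.

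We may therefore insert $\chi(p_m)$ in (\ref{dbl}). After that, $|\Omega|\ge c\gamma|\omega|$, and the terms with $l|\omega|>\gamma^{-2}$ are negligible. By (\ref{each}), those with $0<l|\omega|<\gamma$ contribute $O(\gamma\ln N/l)$.

\subsection{Retained terms}

Let $j=m-m'$ be retained and put $w=(m+m')/2$. Then
\begin{equation}
\frac{h_m-h_{m'}}j=\frac1{|j|}\sum_sd(w-s).
\end{equation}
In the term with $u=w-s$, evaluate all slowly varying factors at $p=p(u)$. This means that we replace $B_m^2$ and $B_{m'}^2$ by $2/N$, both phases by $\theta(p)$, and $\chi(p_m)$ by $\chi(p)$. We also replace $\Omega$ by $\omega v(p)$ in the denominator and in $\hat f$, but not in $e^{-i\Omega t}$.

Further, $(p_m-p_{m'})l=\omega l+O(|\omega|)$ and $(p_m+p_{m'})l=2p(w)l+O(\omega^2)$. Each of these replacements causes an error $\lesssim1/l$ in the coefficient of $d(u)/N$.

Since $U\cos^2(\theta/2)/v=\frac12\sin\theta$, Eq.~(\ref{T}) turns into
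\begin{equation}
NT_{mm'}\longrightarrow\frac1{|j|}\sum_s\Big[-\frac{\sin\theta(p)}{2\pi}\,d(u)\Big]\Big[\cos\omega l+\cos\big(2p(w)l-\theta(p)\big)\Big].
\end{equation}
Because $\sum_u|d(u)|\le C\ln N$, the error summed over $m$ is $\lesssim1/l$, which is small.

By (\ref{d}), the first bracket may be replaced by $\eta\nu(p)$ with a small total error. Cutting off the logarithm costs a further $O(\gamma^4\ln N)$. Writing $u=u_F+x$ and expanding the second bracket in $\sigma$, we arrive at (\ref{Cj}). Summation over the retained $j$ proves Lemma~\ref{l1}.

\end{document}
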